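\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Ground States of Gradient Systems on Curved Spaces]
{Radial Symmetry of Ground States of Gradient Systems on Curved Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every least action solution of the system
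\[
\Delta u=\nabla W(u),\qquad u:X\longrightarrow\R^m,
\]
is radial when $X$ is a real, complex, quaternionic or octonionic
hyperbolic space of real dimension $n\geq3$. The number of components
is arbitrary, and $W$ need not be cooperative, homogeneous or convex
in any sense. This extends the Euclidean theorems of
Coleman--Glaser--Martin and Byeon--Jeanjean--Mari\c s to spaces
without dilations. More generally, every finite energy solution of
Morse index at most one is radial, on these spaces and on the sphere
$S^n$, $n\geq3$. Ground states on $X$ exist exactly when a variational
speed $c^*$ attached to $W$ exceeds the mean curvature of the
horospheres. On the hyperbolic plane, both the symmetry of ground
states and this criterion fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete Riemannian manifold of dimension $n$ and let
$W\in C^2(\R^m)$, $m\geq1$. We study the problem
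\begin{equation}\label{problem}
\left\{\begin{array}{l}
\Delta u=\nabla W(u)\quad\text{on }X,\\
u\in C^2\cap L^\infty\cap H^1(X,\R^m),
\end{array}\right.
\end{equation}
whose solutions are critical points of the action
\[
S(u)=\int_X\Big\{\frac12|\nabla u|^2+W(u)\Big\}.
\]
When $X$ is noncompact, $0$ is a critical point of $W$ with $W(0)=0$,
and a \emph{ground state} is a solution of least action among all
nonzero solutions. In field theory it is called the \emph{bounce}, and
its action gives the decay rate of the false vacuum $u=0$. The
question is whether a ground state must be \emph{radial}, that is, a
function of the distance to a point.

For $X=\R^n$ the answer is known. The case $m=1$ is the theorem of
Coleman, Glaser and Martin \cite{CGM}; see also Berestycki--Lions
\cite{BeL}. For systems, Brezis and Lieb \cite{BrL} proved existence
and left the symmetry open. It was obtained by Lopes \cite{Lo},
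Mari\c s \cite{M1} and Byeon--Jeanjean--Mari\c s \cite{BJM}; see also
\cite{BHSTT}. These proofs use \emph{dilations} to turn a ground state
into a constrained minimizer, and then rearrangement or
\emph{reflections} in hyperplanes.

In curved space the symmetry of the bounce is generally believed and
routinely assumed; see \cite{MW}, \cite{OSY} for discussion and
evidence. On the real hyperbolic space, which is Euclidean anti-de
Sitter space, rearrangement and moving planes handle scalar equations
(\cite{ADG}, \cite{MS}, \cite{CMMT}). Neither applies to a general
system, and there are no dilations with which to start the Euclidean
argument. The known results that derive symmetry from a bound on the
Morse index (\cite{PW}, \cite{DP}) assume convexity of the
nonlinearity or its derivative and, for systems, cooperativity.

The other hyperbolic spaces also lack reflections, an obstacle pointed
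out in \cite[Sec.~4.1]{CMMT}. The recent preprint of Kalaj \cite{K} on
the Gromov--Ros conjecture shows that geodesic balls are isoperimetric
in these spaces. This makes Schwarz symmetrization available there for
$m=1$, but does not cover systems.

Here we settle the question for systems on all hyperbolic spaces. Let
$h$ be the mean curvature (the sum of the principal curvatures) of the
horospheres of $X$. Then $h^2/4$ is the bottom of the spectrum of
$-\Delta$, and we assume $D^2W(0)>-h^2/4$. We prove the following.

\begin{enumerate}
\item[(A)] If $n\geq3$ and $W$ is subcritical or confining, then
\emph{every ground state is radial}. Ground states exist if and only
if $c^*>h$, with $c^*$ given by \eqref{cstar} (Theorems \ref{main} and
\ref{confining}).
\item[(B)] If $n\geq3$, then \emph{every solution of Morse index at
most one is radial}, with no growth condition on $W$. The same holds
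on $S^n$, $n\geq3$, for every $W\in C^2$ (Theorems \ref{indexthm} and
\ref{sphere}).
\item[(C)] On the hyperbolic plane there is a smooth potential for
which ground states exist and none is radial (Theorem \ref{plane}).
\end{enumerate}

For $n=4$, (A) and (B) give the $O(4)$ symmetry of the multi-field
bounce on a fixed anti-de Sitter background, and of every bounce with
a single negative mode on a fixed de Sitter background. The metric is
given throughout. We make no claim about the Coleman--De Luccia
problem, in which it is an unknown.

The proof has two parts. Along the geodesics issuing from a point at
infinity, the action reduces to the weighted functional
\begin{equation}\label{weighted}
\cE_c(U)=\int_\R\Big\{\frac12|U'|^2+W(U)\Big\}e^{cx}\,dx,
\qquad c=h,
\end{equation}
which is familiar from travelling waves (\cite{AK}, \cite{LMN}).
Translation multiplies $\cE_c$ by a constant, so sliding a map along
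these geodesics can take the place of a dilation. It behaves like the
transverse dilation used by Mari\c s \cite{M2} in $\R^n$. Combined
with the minimax techniques of \cite{J}, \cite{JT}, it shows that
ground states have Morse index one.

Next we fix a centre $o$ and let the isometry group act on each
geodesic sphere about $o$ in the way it acts on the sphere at
infinity. This gives $n$ variations of $u$ whose second variations
have a nonpositive sum. Sliding is used again to find a centre for
which all $n$ are orthogonal to the negative direction. The sum must
then vanish, which forces symmetry. Summing second variations over
conformal fields is the method of Lawson--Simons \cite{LS} and Xin
\cite{X}, and choosing a centre topologically goes back to Hersch
\cite{Her}. The closest work to this part is \cite{K}, which applies
radial--angular deformations in a stability argument for the
perimeter. No result of \cite{K} is used.

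Sec.~2 sets up the horospherical decomposition of the action. In
Sec.~3 we construct ground states, and in Sec.~4 we bound their Morse
index. Sec.~5 contains the trace formula and Sec.~6 the choice of the
centre. Symmetry is proved in Sec.~7. Sec.~8 treats confining
potentials and the sphere, and the Appendix shows that the restriction
$n\geq3$ in (A) is necessary.

\section{The Action in Horospherical Coordinates}

Until further notice, $X$ is a hyperbolic space over
$\mathbb K\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$ of real dimension
$n\geq3$. Its sectional curvature is $-1$ if $\mathbb K=\R$ and fills
$[-4,-1]$ otherwise. We put
\[
q=\dim_\R\mathbb K-1,\qquad h=n-1+q.
\]
Thus $h\geq2$, with equality only for $\R H^3$, and $h\geq4$ if $q>0$.

We use the following standard facts (\cite{Hel}, \cite{BTV}). Let $G$
be the identity component of the isometry group, $K$ the stabilizer of
a point $o$, and $\fg=\fk\oplus\fp$ the Cartan decomposition, with
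$\fp\cong T_oX$. The Killing field generated by $Y\in\fg$ is denoted
by $Y^*$. Let $B$ be the sphere at infinity, fix $b\in B$, and let
$A\in\fp$ be the unit vector pointing to $b$. The eigenspaces $\fv$,
$\fz$ of $\operatorname{ad}A$ for the eigenvalues $1$, $2$ have
dimensions $n-1-q$ and $q$. Put $\fn=\fv\oplus\fz$ and $N=\exp\fn$.

The group $\Gamma=N\exp(\R A)$ fixes $b$ and acts simply transitively
on $X$. Its Lie algebra inherits the inner product of $T_oX$. Let
$V_i$, $Z_k$ be orthonormal bases of $\fv$, $\fz$, regarded as left
invariant fields on $N$. Then $\fz=[\fv,\fv]$ is central in $\fn$, and
\begin{equation}\label{Htype}
\sum_i\big|[V_i,V]\big|^2=4q|V|^2,\qquad V\in\fv.
\end{equation}
In the coordinates $(y,s)\mapsto y\exp(sA)o$, with $y\in N$ and
$s\in\R$, the fields $\p_s$, $e^sV_i$, $e^{2s}Z_k$ form a
$\Gamma$-invariant orthonormal frame. The field $\p_s$ points to $b$,
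the volume element is $e^{-hs}dy\,ds$, and
\begin{equation}\label{laplacian}
\Delta=\p_s^2-h\p_s+e^{2s}\sum_iV_i^2+e^{4s}\sum_kZ_k^2.
\end{equation}
When $q=0$, all terms involving $\fz$ are absent, here and below.

Let $\cH=H^1(X,\R^m)$, with norm $\|\cdot\|$. Integration by parts in
$s$ gives $h\int|v|^2=2\int v\cdot\p_sv$, and hence
\begin{equation}\label{hardy}
\int_X|\p_sv|^2\geq\frac{h^2}4\int_X|v|^2,\qquad v\in\cH.
\end{equation}
Our standing assumption on the potential is
\begin{equation}\label{h}\tag{h}
W\in C^2(\R^m),\quad W(0)=0,\quad\nabla W(0)=0,\quad
D^2W(0)>-\frac{h^2}4I.
\end{equation}
For a solution $u$ of \eqref{problem} we write
\[
L=-\Delta+D^2W(u),\qquad
Q(v)=\int_X\big\{|\nabla v|^2+D^2W(u)v\cdot v\big\}.
\]
The \emph{Morse index} of $u$ is the supremum of the dimensions of the
subspaces of $\cH$ on which $Q$ is negative definite.

\begin{lemma}\label{flow}\textbf{(Second variation along a flow)}
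Let $u$ solve \eqref{problem}. Let $\Xi$ be a smooth complete vector
field on the complement of a finite subset of $X$, with flow $\Phi_t$.
Assume that $\Xi u\in\cH$ and that the operators
$v\mapsto v\circ\Phi_t$, $|t|\leq1$, are uniformly bounded on $\cH$.
Then
\[
S(u\circ\Phi_t)=S(u)+\frac{t^2}2Q(\Xi u)+o(t^2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{flow}]
Smooth maps with compact support away from the finite set are dense in
$\cH$, so the operators form a strongly continuous group. Therefore
\[
u\circ\Phi_t-u=\int_0^t(\Xi u)\circ\Phi_\tau\,d\tau=t\,\Xi u+o(t)
\quad\text{in }\cH.
\]
The statement is unaffected if we cut off $W$ outside a ball
containing $0$ and the range of $u$. Then $S\in C^2(\cH)$ and
$S'(u)=0$, and Taylor's formula applies.
\end{proof}

We split the action as $S=E+T_1+T_2$, where
\[
E(v)=\int_X\Big\{\frac12|\p_sv|^2+W(v)\Big\}
=\int_N\cE_h\big(v(y,-\,\cdot)\big)\,dy,
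\]
\[
T_1(v)=\frac12\int_X\sum_i|e^sV_iv|^2,\qquad
T_2(v)=\frac12\int_X\sum_k|e^{2s}Z_kv|^2.
\]
We also set
\begin{gather*}
D(v)=\int_X\big\{|\p_sv|^2+|v|^2\big\},\qquad
T=\frac2hT_1+\frac4hT_2,\\
P=S-T=E+\frac{h-2}hT_1+\frac{h-4}hT_2.
\end{gather*}
All these functionals are $\Gamma$-invariant, and $E\leq P$. Moreover,
\begin{equation}\label{T1}
T_1(v)>0\qquad\text{for }v\in\cH\setminus\{0\}.
\end{equation}
Indeed, $\fv$ generates $\fn$, so $T_1(v)=0$ makes $v$ independent of
$y$, and then $v\in L^2$ forces $v=0$.

The \emph{sliding} $v_\si(y,s)=v(y,s+\si)$ multiplies $E$ and $D$ by
$e^{h\si}$, $T_1$ by $e^{(h-2)\si}$, and $T_2$ by $e^{(h-4)\si}$. In
particular,
\begin{equation}\label{slide}
S(v_\si)=e^{h\si}E(v)+e^{(h-2)\si}T_1(v)+e^{(h-4)\si}T_2(v),
\qquad\frac d{d\si}S(v_\si)=hP(v_\si).
\end{equation}

\begin{lemma}\label{poho}\textbf{(Sliding a solution)}
Let $u\neq0$ solve \eqref{problem}. For every $b\in B$ we have
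$\p_su\in\cH$ and
\[
P(u)=0,\qquad Q(\p_su)\leq0,\qquad L(\p_su)\neq0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{poho}]
Since $\Delta u=\nabla W(u)\in L^2$, interior estimates on unit balls
give $u\in H^2$. The invariant field $\p_s$ has bounded covariant
derivative, so $\p_su\in\cH$. Comparing \eqref{slide} with Lemma
\ref{flow}, we obtain $P(u)=0$ and
\[
Q(\p_su)=h^2E+(h-2)^2T_1+(h-4)^2T_2=-2(h-2)T_1-4(h-4)T_2.
\]
If $h>2$, this is negative by \eqref{T1}, and so $L(\p_su)\neq0$.

If $h=2$, then $N=\R^2$ and $Q(\p_su)=0$. Differentiating the equation
in $s$ gives $L(\p_su)=2e^{2s}\Delta_yu$. If this vanished, the
bounded map $u$ would be independent of $y$ by Liouville's theorem,
contrary to \eqref{T1}.
\end{proof}

\section{The Minimax Problem}

In this section we assume, besides \eqref{h}, that
\begin{equation}\label{h*}\tag{h$^*$}
|D^2W(z)|\leq C\big(1+|z|^{p-2}\big)\quad
\text{for some }2<p<\frac{2n}{n-2}.
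\end{equation}
Then $S\in C^2(\cH)$. By the usual subcritical bootstrap on unit
balls, its critical points are bounded and $C^2$, so they are exactly
the solutions of \eqref{problem}. For some $\mu<h^2/4$, both $2W(z)$
and $\nabla W(z)\cdot z$ are at least $-\mu|z|^2-C|z|^p$. Hence
\eqref{hardy} gives a $\delta>0$ such that
\begin{equation}\label{coercive}
E(v)\geq\delta D(v)-C\|v\|_{L^p}^p,\qquad
\min\{S(v),S'(v)v\}\geq\delta\|v\|^2-C\|v\|_{L^p}^p.
\end{equation}

We consider \eqref{weighted} on Lipschitz maps $U:\R\to\R^m$ with
compact support, and put
\begin{equation}\label{cstar}
c^*=\sup\big\{c>0:\ \inf\cE_c<0\big\}\in[0,\infty],
\qquad\sup\emptyset=0.
\end{equation}
Up to the choice of test functions, this is the formula of Alikakos
and Katzourakis \cite[Sec.~7]{AK} for the speed of a minimizing
travelling wave. If $U(x)=\tilde U(cx)$, then
$c\,\cE_c(U)=\int\{\frac{c^2}2|\tilde U'|^2+W(\tilde U)\}e^xdx$. Thus
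$\cE_c$ takes negative values exactly when $c<c^*$.

Let
\[
\beta=\inf\Big\{\max_{[0,1]}S\circ\gamma:\
\gamma\in C([0,1],\cH),\ \gamma(0)=0,\ S(\gamma(1))<0\Big\},
\]
with $\inf\emptyset=\infty$. By \eqref{coercive} and Sobolev's
inequality, $\beta>0$.

\begin{lemma}\label{level}\textbf{(The minimax level)}
\begin{enumerate}
\item[(i)] $\beta<\infty$ if and only if $c^*>h$.
\item[(ii)] If $P(v)=0$ and $P'(v)v<0$, then $S(v)\geq\beta$.
\item[(iii)] Every solution $u\neq0$ satisfies $P'(u)u<0$ and
$S(u)\geq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{level}]
(i) If $c^*\leq h$, then $S\geq E\geq0$ on $C_c^\infty$, hence on
$\cH$, and $\beta=\infty$. If $c^*>h$, choose $U$ with $\cE_h(U)<0$
and put $v(y,s)=\chi(y)U(-s)$. Here $0\leq\chi\leq1$ is smooth, equals
$1$ on a coordinate ball of $N$, and vanishes outside a slightly
larger one. Then $E(v)<0$, and $S(v_\si)\to-\infty$ as $\si\to\infty$
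by \eqref{slide}.

(ii) We first show that $P(w)<0$ implies $\beta\leq T(w)$. For
$0\leq k\leq h$, Young's inequality gives
$e^{(h-k)\si}\leq\frac{h-k}he^{h\si}+\frac kh$. Thus
\[
S(w_\si)\leq e^{h\si}P(w)+T(w),\qquad\si\in\R.
\]
Join $0$ to $w_{\si_0}$ by a segment, and then follow $w_\si$,
$\si\geq\si_0$, until the action is negative. On the second part
$S\leq T(w)$. On the segment,
\[
S(tw_{\si_0})\leq S(w_{\si_0})+e^{h\si_0}\big(E(tw)-E(w)\big)
\leq T(w)+Ce^{h\si_0}.
\]
Letting $\si_0\to-\infty$ gives $\beta\leq T(w)$. Now take $w=tv$ and
let $t\downarrow1$, to obtain $\beta\leq T(v)=S(v)$.

(iii) Lemma \ref{poho} gives $P(u)=0$, and
$P'(u)u=S'(u)u-2T(u)=-2T(u)<0$. So (ii) applies.
\end{proof}

\begin{lemma}\label{compact}\textbf{(Nonvanishing)}
Let $(v_j)$ be bounded in $\cH$.
\begin{enumerate}
\item[(i)] If $\|v_j\|_{L^p}\not\to0$, there are $g_j\in\Gamma$ such
that a subsequence of $v_j\circ g_j$ has a nonzero weak limit.
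\item[(ii)] If $D(v_j)=1$ and $\limsup E(v_j)\leq0$, then
$\liminf\|v_j\|_{L^p}>0$ and $\liminf T_1(v_j)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compact}]
(i) This is the argument of Lions \cite{Li}. Cover $X$ by unit balls
with bounded overlap and apply Sobolev's inequality on each. This
yields
\[
\|v\|_{L^p}^p\leq C\|v\|^2\sup_{x\in X}\|v\|_{L^p(B_1(x))}^{p-2}.
\]
The claim follows from the transitivity of $\Gamma$ and Rellich's
theorem.

(ii) The first assertion follows from \eqref{coercive}. The second
follows from (i), applied to any subsequence, together with
\eqref{T1} and the weak lower semicontinuity of $T_1$.
\end{proof}

In $\R H^3$ sliding does not change $T_1$, and we need one more fact.

\begin{lemma}\label{three}\textbf{(The case $h=2$)}
If $X=\R H^3$, then $E$ has no critical point in $\cH\setminus\{0\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{three}]
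Suppose that $E'(v)=0$ and $v\neq0$. By Fubini's theorem, for almost
every $y\in\R^2$ the map $U(x)=v(y,-x)$ solves $U''+2U'=\nabla W(U)$,
and $(|U'|^2+|W(U)|)e^{2x}$ is integrable. We use the first integral
of the travelling wave equation \cite[Sec.~5]{AK},
\[
\frac d{dx}\Big[e^{2x}\Big(W(U)-\frac12|U'|^2\Big)\Big]
=2e^{2x}\Big(\frac12|U'|^2+W(U)\Big).
\]
The bracket and its derivative are integrable, so $\cE_2(U)=0$. Hence
the folded maps
\[
v^t(y_1,y_2,s)=v\big(t+|y_1-t|,y_2,s\big)
\]
belong to $\cH$ and satisfy $E(v^t)=0$ for every $t\in\R$. Let
$t_*\leq\infty$ be the supremum of those $t$ for which $v^t\neq0$. As
$t\uparrow t_*$ we have $v^t\neq0$ and $T_1(v^t)\to0$. By sliding we
can arrange $D=1$ while keeping $E=0$ and the value of $T_1$. This
contradicts Lemma \ref{compact}(ii).
\end{proof}

\begin{proposition}\label{existence}
\textbf{(Existence of ground states)}
Assume \eqref{h} and \eqref{h*}. If $c^*\leq h$, then \eqref{problem}
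has only the zero solution. If $c^*>h$, then ground states exist and
their action is $\beta$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{existence}]
By Lemma \ref{level}, it suffices to find a solution $u\neq0$ with
$S(u)\leq\beta$ when $\beta<\infty$.

We use the minimax principle in the following form
\cite[Theorem 2.8]{Wi}. Let $I$ be a $C^1$ functional on a Hilbert
space, with $I(0)=0$, whose minimax level over paths from $0$ to
$\{I<0\}$ is $\beta\in(0,\infty)$. If $\gamma_j$ are such paths and
$\max I\circ\gamma_j\to\beta$, then there are points $w_j$ with
$I(w_j)\to\beta$, $I'(w_j)\to0$ and
$\operatorname{dist}(w_j,\gamma_j([0,1]))\to0$.

Following Jeanjean \cite{J}, we apply this to $I(\si,v)=S(v_\si)$ on
$\R\times\cH$. This functional is $C^1$ by \eqref{slide}. Its level is
$\beta$, because $(\si,v)\mapsto v_\si$ is continuous, and the paths
$\gamma_j$ can be taken in $\{0\}\times\cH$. The first components of
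the resulting points therefore tend to $0$. Sliding the second
components by these amounts, we obtain $u_j\in\cH$ with
\[
S(u_j)\to\beta,\qquad S'(u_j)\to0,\qquad P(u_j)\to0.
\]
In particular $T(u_j)\to\beta$ and $\limsup E(u_j)\leq0$.

\medskip
\noindent\textbf{Claim.} \emph{The sequence $(u_j)$ is bounded in
$\cH$.}

Otherwise $\lambda_j=D(u_j)\to\infty$ along a subsequence. Put
$v_j=(u_j)_{\si_j}$, where $e^{h\si_j}=1/\lambda_j$. Then $(v_j)$ is
bounded, $D(v_j)=1$ and $\limsup E(v_j)\leq0$. If $h>2$, then
$T_1(v_j)\to0$, contrary to Lemma \ref{compact}(ii). If $h=2$, then
for $\psi\in\cH$ and large $j$,
\[
S'(u_j)\psi_{-\si_j}=\lambda_jE'(v_j)\psi+T_1'(v_j)\psi,\qquad
\|\psi_{-\si_j}\|\leq\lambda_j^{1/2}\|\psi\|.
\]
Hence $E'(v_j)\to0$ in norm. Lemma \ref{compact} gives a nonzero weak
limit of translates of $v_j$. By local compactness it is a critical
point of $E$, contrary to Lemma \ref{three}. The claim follows.

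\medskip
If $\|u_j\|_{L^p}\to0$, then \eqref{coercive} and $S'(u_j)u_j\to0$
give $u_j\to0$, which is impossible since $\beta>0$. So translates of
a subsequence converge weakly to some $u\neq0$, and $S'(u)=0$. By
Lemma \ref{poho},
\[
S(u)=T(u)\leq\liminf T(u_j)=\beta.\qedhere
\]
\end{proof}

\section{Ground States Have Morse Index One}

\begin{proposition}\label{indexone}\textbf{(The index bound)}
Under \eqref{h} and \eqref{h*}, every ground state has Morse index at
most one.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{indexone}]
Let $u$ be a ground state. Then $S(u)=\beta$, $P(u)=0$ and $P'(u)u<0$.
Take $v\in\ker P'(u)$. The implicit function theorem gives
$w_t=u+tv+o(t)$ with $P(w_t)=0$. For small $t$ we have $P'(w_t)w_t<0$,
so $S(w_t)\geq S(u)$ by Lemma \ref{level}(ii). Since $S'(u)=0$,
Taylor's formula gives $Q(v)\geq0$. Thus $Q\geq0$ on a hyperplane.
\end{proof}

We now drop \eqref{h*}. The index bound will be used only through the
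next lemma. Its last assertion also shows that no nonzero solution has
index zero.

\begin{lemma}\label{phi}\textbf{(The negative direction)}
Let $u$ be a solution of Morse index at most one. There is a
continuous map $\varphi:X\to\R^m$ with compact support such that, for
$v\in\cH$:
\begin{enumerate}
\item[(i)] if $Lv=0$, then $\int\varphi\cdot v=0$;
\item[(ii)] if $\int\varphi\cdot v=0$, then $Q(v)\geq0$, with equality
only if $Lv=0$.
\end{enumerate}
If $u\neq0$, then moreover
\begin{equation}\label{nonzero}
\int_X\varphi\cdot\p_su\neq0\qquad\text{for every }b\in B.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{phi}]
If $Q\geq0$, then (i) and (ii) hold with $\varphi=0$. Otherwise choose
$w\in C_c^\infty$ with $Q(w)<0$ and put $\varphi=Lw$. Then
$\int\varphi\cdot v=Q(w,v)$, which gives (i).

If $Q(w,v)=0$ and $Q(v)<0$, then $Q$ is negative definite on the plane
spanned by $w$ and $v$, which is excluded. So $Q\geq0$ on the
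hyperplane $\{Q(w,\cdot)=0\}$. By the Cauchy--Schwarz inequality, a
null vector in this hyperplane is $Q$-orthogonal to the hyperplane. It
is also $Q$-orthogonal to $w$, hence to $\cH$. This proves (ii).
Finally, \eqref{nonzero} follows from (ii) and Lemma \ref{poho}.
\end{proof}

\section{The Trace Formula}

Fix $o\in X$. We use polar coordinates $(r,b)\in(0,\infty)\times B$,
where $(r,b)$ is the point at distance $r$ from $o$ on the ray to $b$.
The volume element is the product of a measure in $r$ and the
$K$-invariant measure on $B$. Since $G$ acts smoothly on $B$, it acts
on $X\setminus\{o\}$ by
\[
\Phi_g(r,b)=(r,gb).
\]
Let $\Xi_Y=\Xi_Y^o$ be the generator of $\Phi_{\exp tY}$, $Y\in\fg$.
For $Y\in\fk$ it equals $Y^*$. We shall use it for $Y\in\fp$. Since
these fields grow exponentially, we first check that they give
admissible variations.

\begin{lemma}\label{killing}\textbf{(Admissibility)}
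Let $u$ solve \eqref{problem} and let $Y\in\fg$. Then $Y^*u\in\cH$,
$L(Y^*u)=0$ and $\Xi_Yu\in\cH$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{killing}]
By interior estimates $\nabla u$ is bounded. As $u\in L^2$, it tends
to $0$ at infinity. The map $v_t=u\circ\exp(tY)-u$ belongs to $\cH$
and satisfies
\[
\Delta v_t=M_tv_t,\qquad M_t=\int_0^1D^2W(u+\tau v_t)\,d\tau.
\]
By \eqref{h}, there are a number $\mu<h^2/4$ and a ball $\Omega$ such
that $M_t\geq-\mu I$ outside $\Omega$ for all $|t|\leq1$. Testing with
$v_t$ and using \eqref{hardy}, we get
\[
\|v_t\|^2\leq C\int_\Omega|v_t|^2\leq Ct^2.
\]
Dividing $v_t$ by $t$ and letting $t\to0$ gives the first two
assertions.

Since $K$ is transitive on $B$, we can write
$\Xi_Y=\sum_\alpha\psi_\alpha(b)\kappa_\alpha^*$, with
$\kappa_\alpha$ a basis of $\fk$ and $\psi_\alpha\in C^\infty(B)$. On
$X$ we have $|\nabla\psi_\alpha|\leq C/\sinh r$, and near $o$ we have
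$|\kappa_\alpha^*u|\leq Cr$. Hence $\Xi_Yu\in\cH$.
\end{proof}

Next we describe the metric of the geodesic spheres. Fix $x=(r,b)$ and
take $A$, $\fv$, $\fz$ associated with this $b$. The Lie algebra of
the stabilizer of $b$ is the orthogonal space of $\fn$ for the Killing
form. Hence this form identifies $T_b^*B$ with $\fn$, and the
push-forward of covectors by $g\in\Gamma$ becomes $\Ad(g)$.

Let $\vartheta$ be the Cartan involution. The space $T_bB$ consists of
the values at $b$ of the fields generated by $U+\vartheta U\in\fk$,
$U\in\fn$. If $[A,U]=kU$, the $\fp$-component of
$\Ad(\exp(-rA))(U+\vartheta U)$ is $-\sinh(kr)(U-\vartheta U)$. So
$(U+\vartheta U)^*$ has length $2\sinh(kr)|U|$ at $x$, and the
subspaces for $k=1,2$ are orthogonal. The pairing of $U+\vartheta U$
with $\eta\in\fn$ is a fixed multiple of $\langle U,\eta\rangle$.
After rescaling the identification by a constant, a covector
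$\eta=\eta_1+\eta_2\in\fv\oplus\fz$ therefore has squared length
\begin{equation}\label{polar}
|\eta|_r^2=\frac{|\eta_1|^2}{\sinh^2r}+\frac{|\eta_2|^2}{\sinh^22r}
\end{equation}
on the sphere of radius $r$.

When $\eta$ is the differential of $u(r,\cdot)$, we denote the two
terms in \eqref{polar} by $|\nabla_1u|^2$ and $|\nabla_2u|^2$,
summation over the $m$ components being understood. Thus $\nabla_1$ is
the gradient along the standard horizontal distribution of the sphere.
This distribution is bracket generating, and is the whole tangent
bundle if $q=0$.

\begin{proposition}\label{trace}\textbf{(Trace formula)}
Let $u$ solve \eqref{problem} and let $Y_1,\dots,Y_n$ be an
orthonormal basis of $\fp$. Then
\begin{equation}\label{traceformula}
\sum_{i=1}^nQ(\Xi_{Y_i}u)
=-\int_X\Big\{\big(n-3+q\tanh^2r\big)|\nabla_1u|^2
+2(h-4)|\nabla_2u|^2\Big\}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{trace}]
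Let $j_g$ be the Jacobian of $g$ on $B$. A change of variables gives
$S(u\circ\Phi_g^{-1})=\int_XF_x(g)\,dx$, where, at $x=(r,b)$,
\[
F_x(g)=j_g(b)\Big\{\frac12|\p_ru|^2+W(u)+\frac12|g_*\eta|_r^2\Big\}
\]
and $\eta$ is the differential of $u(r,\cdot)$ at $b$.

Fix $x$. Since $F_x(kg)=F_x(g)$ for $k\in K$, the formula
$f_x(go)=F_x(g^{-1})$ defines a smooth function on $X$. The curves
$\exp(-tY_i)o$ are orthogonal unit speed geodesics, so
\begin{equation}\label{casimir}
\sum_i\frac{d^2}{dt^2}\Big|_{t=0}F_x(\exp tY_i)=\Delta f_x(o).
\end{equation}

We compute $f_x$ in the horospherical coordinates of $b$. Let
$g=\exp(V+Z)\exp(sA)$, with $V\in\fv$ and $Z\in\fz$. Then $g$ fixes
$b$, and
\[
(g^{-1})_*\eta=\Ad(g^{-1})\eta
=e^{-s}\eta_1+e^{-2s}\big(\eta_2-[V,\eta_1]\big).
\]
This map of $T_b^*B$ has determinant $e^{-hs}$, so
$j_{g^{-1}}(b)=e^{hs}$. Therefore
\begin{equation}\label{fx}
f_x=e^{hs}\Big(\frac12|\p_ru|^2+W(u)\Big)
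+e^{(h-2)s}\frac{|\eta_1|^2}{2\sinh^2r}
+e^{(h-4)s}\frac{\big|\eta_2-[V,\eta_1]\big|^2}{2\sinh^22r}.
\end{equation}
Here the variables are $(V,Z,s)$, and everything else is frozen at
$x$. By \eqref{laplacian}, $\Delta e^{(h-k)s}=-k(h-k)e^{(h-k)s}$. In
particular, the term containing $W$ is harmonic. Using \eqref{Htype},
we find
\begin{align*}
\Delta f_x(o)
&=-(h-2)\frac{|\eta_1|^2}{\sinh^2r}
-2(h-4)\frac{|\eta_2|^2}{\sinh^22r}
+\frac{4q|\eta_1|^2}{\sinh^22r}\\
&=-\Big(h-2-\frac q{\cosh^2r}\Big)|\nabla_1u|^2
-2(h-4)|\nabla_2u|^2.
\end{align*}
Since $h-2-q=n-3$, the integral of this expression is the right side
of \eqref{traceformula}.

It remains to justify the integration. By \eqref{fx} and
$\sinh2r\geq\sinh r$, the function $F_x(\exp tY_i)$ and its first two
derivatives in $t$ are bounded by $C(|\nabla u|^2+|W(u)|)(x)$ for
$|t|\leq1$. The constant is independent of $b$, by $K$-equivariance.
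So we may differentiate under the integral sign. The same bound, for
an arbitrary $v\in\cH$ and with $|v|^2$ in place of $W$, shows that
composition with $\Phi_{\exp tY_i}$ is uniformly bounded on $\cH$.
Lemmas \ref{flow} and \ref{killing} now identify the integral of the
left side of \eqref{casimir} with $\sum_iQ(\Xi_{Y_i}u)$.
\end{proof}

\section{Determination of the Centre}

So far $o$ has been arbitrary. We now choose it so that Lemma
\ref{phi}(ii) applies to every term on the left of
\eqref{traceformula}.

\begin{proposition}\label{centre}\textbf{(Choice of the centre)}
Let $u\neq0$ be a solution of Morse index at most one, and let
$\varphi$ be as in Lemma \ref{phi}. There is a point $o\in X$ such
that
\[
\omega_o(Y):=\int_X\varphi\cdot\Xi_Y^ou=0
\qquad\text{for all }Y\in T_oX.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{centre}]
Fix $o$, $Y\in\fp\cong T_oX$ and $x=(r,b)$. Let $A_x\in T_oX$ be the
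unit vector pointing to $x$. The Iwasawa decomposition associated with
$b$ gives $Y=\kappa+\tilde Y$, with $\kappa\in\fk$ and
\[
\tilde Y=\langle Y,A_x\rangle A_x+V+Z\in\R A_x\oplus\fv\oplus\fz,
\qquad|\tilde Y|=|Y|.
\]
As $\exp t\tilde Y$ fixes $b$, we have
$\Xi_Y^o(x)=\kappa^*(x)=Y^*(x)-\tilde Y^*(x)$. At $x=\exp(rA_x)o$, the
field $A_x^*$ equals $\p_r$, while $V^*$ and $Z^*$ are orthogonal and
have lengths $e^{-r}|V|$ and $e^{-2r}|Z|$. Hence
\begin{equation}\label{stable}
\big|\Xi_Y^o(x)-Y^*(x)+\langle Y,A_x\rangle\p_r\big|\leq e^{-r}|Y|.
\end{equation}
In particular $\Xi_Y^o(x)$ is locally bounded in all its arguments. It
is continuous where $x\neq o$, so $\omega$ is a continuous $1$-form on
$X$ by dominated convergence.

Fix $x_0\in X$. For $o\neq x_0$, let $Y_o\in T_oX$ be the unit vector
pointing to $x_0$.

\medskip
\noindent\textbf{Claim.} \emph{We have $\omega_o(Y_o)\neq0$ when
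$d(o,x_0)$ is large.}

If not, then $\omega_o(Y_o)=0$ along a sequence of points $o$
converging to some $b_\infty\in B$. Let $\p_s$ be the unit field
pointing to $b_\infty$. Along this sequence, uniformly for
$x\in\operatorname{supp}\varphi$,
\[
r\to\infty,\qquad\langle Y_o,A_x\rangle\to1,\qquad\p_r\to-\p_s.
\]
By Lemmas \ref{killing} and \ref{phi}(i),
$\int\varphi\cdot Y_o^*u=0$. So \eqref{stable} gives
$\omega_o(Y_o)\to\int\varphi\cdot\p_su$, which is nonzero by
\eqref{nonzero}. This contradiction proves the claim.

\medskip
A large sphere about $x_0$ is connected, so the vector field dual to
$\omega$ points strictly inward on all of it or strictly outward on
all of it. By Brouwer's theorem it has a zero in the enclosed ball.
\end{proof}

\section{Radial Symmetry}

\begin{theorem}\label{indexthm}
\textbf{(Solutions of index one are radial)}
Let $X$ be a real, complex, quaternionic or octonionic hyperbolic
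space of dimension $n\geq3$, and let $W$ satisfy \eqref{h}. Every
solution of \eqref{problem} of Morse index at most one is radial about
some point of $X$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{indexthm}]
We may assume $u\neq0$. Take $o$ from Proposition \ref{centre}. By
Lemma \ref{phi}(ii), each $Q(\Xi_{Y_i}u)$ is nonnegative. The right
side of \eqref{traceformula} is nonpositive, because $h\geq4$ whenever
$\nabla_2u$ is present. So both sides vanish, and $L(\Xi_{Y_i}u)=0$
for every $i$.

If $n>3$, we conclude that $\nabla_1u=0$. Any two points of a geodesic
sphere about $o$ are joined by a horizontal curve, so $u$ is radial.

If $n=3$, then $B$ is the round $S^2$, and $\Xi_Y$ is the conformal
field $Y-\langle Y,b\rangle b$. Conformal covariance of the Laplacian
in dimension two gives
\[
[\Delta_B,\Xi_Y]=(\operatorname{div}_B\Xi_Y)\Delta_B
=-2\langle Y,b\rangle\Delta_B.
\]
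Applying $\Xi_{Y_i}$ to the equation, we obtain on $X\setminus\{o\}$
\[
0=L(\Xi_{Y_i}u)=-[\Delta,\Xi_{Y_i}]u
=\frac{2\langle Y_i,b\rangle}{\sinh^2r}\,\Delta_Bu,\qquad i=1,2,3.
\]
Hence $\Delta_Bu=0$, and $u$ is again constant on each sphere.
\end{proof}

\begin{theorem}\label{main}\textbf{(Ground states are radial)}
Let $X$ be as in Theorem \ref{indexthm}, and let $W$ satisfy \eqref{h}
and \eqref{h*}. Problem \eqref{problem} has a nonzero solution if and
only if $c^*>h$. In that case ground states exist, and each of them is
radial about some point of $X$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{existence} and \ref{indexone} with Theorem
\ref{indexthm}.
\end{proof}

\section{Extensions}

\noindent\textbf{Confining potentials.} Quartic potentials violate
\eqref{h*} when $n\geq4$. The growth bound can be replaced by
\begin{equation}\label{h**}\tag{h$^{**}$}
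\text{there is }R>0\text{ such that }\nabla W(z)\cdot z\geq0
\text{ for }|z|\geq R.
\end{equation}

\begin{theorem}\label{confining}\textbf{(No growth condition)}
Theorem \ref{main} holds with \eqref{h**} in place of \eqref{h*}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{confining}]
Let $\psi$ be smooth and nondecreasing, with $\psi(t)=t$ on $[0,R]$
and $\psi$ constant on $[R+1,\infty)$. The potential
$\overline W(z)=W(\psi(|z|)z/|z|)$ agrees with $W$ on $\{|z|\leq R\}$
and satisfies \eqref{h}, \eqref{h*} and \eqref{h**}.

Let $u$ be a solution for either potential. It tends to $0$ at
infinity, and $|u|^2$ is subharmonic on the bounded open set
$\{|u|>R\}$. This set is therefore empty. So the two problems have the
same solutions, with the same actions.

Radial projection onto $\{|z|\leq R\}$ is $1$-Lipschitz and increases
neither $W$ nor $\overline W$. Hence in \eqref{cstar} it suffices to
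use maps with $|U|\leq R$, and the two potentials have the same $c^*$.
Now apply Theorem \ref{main} to $\overline W$.
\end{proof}

\begin{example}
Let $W$ be a polynomial with a nondegenerate local minimum $W(0)=0$,
whose top degree part is positive away from $0$. Then \eqref{h} and
\eqref{h**} hold in every dimension. On $\R H^3$, the cubic
Schr\"odinger systems given by
$W(z)=\frac12\sum\lambda_iz_i^2-\frac14\sum\beta_{ij}z_i^2z_j^2$, with
$\lambda_i>-1$, satisfy \eqref{h} and \eqref{h*} whatever the signs of
the $\beta_{ij}$.
\end{example}

\noindent\textbf{The sphere.} The trace formula carries over to $S^n$.
Only the choice of the centre needs a different argument.

\begin{theorem}\label{sphere}\textbf{(Symmetry on the sphere)}
Let $n\geq3$ and let $W\in C^2(\R^m)$ be arbitrary. Every solution of
\eqref{problem} on the round $S^n$ of Morse index at most one is a
function of the distance to some point.
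\end{theorem}

\begin{proof}[Proof of Theorem \ref{sphere}]
Lemma \ref{flow} and parts (i), (ii) of Lemma \ref{phi} hold with the
same proofs. For $o\in S^n\subset\R^{n+1}$, write
$x=(\cos r)o+(\sin r)b$, with $b$ in the unit sphere $B$ of $o^\perp$.
Regard $B$ as the sphere at infinity of $\R H^n$, and define $\Phi_g$
as before for $g$ in its M\"obius group. For $Y\in o^\perp$,
\[
\Xi_Y^o(x)=|x'|\,Y-\langle Y,x\rangle\frac{x'}{|x'|},\qquad
x'=x-\langle x,o\rangle o.
\]
This field is Lipschitz, so $\Xi_Y^ou\in\cH$. In the proof of
Proposition \ref{trace}, the function $f_x$ is now defined on
$\R H^n$. It is given by \eqref{fx} with $q=0$, $h=n-1$, and $\sin r$
in place of $\sinh r$. Thus
\[
\sum_iQ(\Xi_{Y_i}^ou)=-(n-3)\int_{S^n}|\nabla_1u|^2.
\]

Define $\omega_o$ as in Proposition \ref{centre} and regard it as a
vector in $o^\perp$. It is continuous in $o$. Since
$\Xi_Y^{-o}=\Xi_Y^o$, we have $\omega_{-o}=\omega_o$. Suppose that
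$\omega$ has no zero. Then $o\mapsto\omega_o/|\omega_o|$ is a unit
tangent field, so as a map of $S^n$ it is homotopic to the identity.
But an even map has even degree. Hence $\omega_o=0$ for some $o$, and
we conclude as in the proof of Theorem \ref{indexthm}.
\end{proof}

\begin{remark}
There is no sliding on the sphere, and we do not assert an analogue of
Proposition \ref{indexone} there.
\end{remark}

\section{Appendix}

\noindent\textbf{On the necessity of $n\geq3$.} In the Euclidean
plane, ground states are radial under mild assumptions \cite{BJM}. The
hyperbolic plane, where $h=1$, behaves differently.

\begin{theorem}\label{plane}\textbf{(Symmetry breaking in the plane)}
There is a potential $W\in C_c^\infty(\R^3)$, vanishing near $0$ and
with $c^*<1$, such that \eqref{problem} on $\R H^2$ has a ground state
but no nonzero radial solution.
\end{theorem}

Such a potential satisfies \eqref{h}, \eqref{h**}, and the bound in
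\eqref{h*} for every $p>2$.

\begin{proof}[Proof of Theorem \ref{plane}]
1. \emph{A map.} In the disc model write $\xi=e^{-\tau+i\theta}$,
$\tau>0$. The metric is $(d\tau^2+d\theta^2)/\sinh^2\tau$. Let
$\Sigma\subset\mathbb C\times\R$ be a smooth embedded sphere of
revolution, with profile $(\rho(a),\zeta(a))$ parametrized by arc
length $a\in[0,\ell]$. We require that:
\begin{itemize}
\item $(\rho,\zeta)=(a,0)$ for $a\leq\sinh8$;
\item $\rho^2+\zeta^2\geq\sinh^28$ for $a\geq\sinh8$;
\item $\rho=\ell-a$ and $\zeta$ is constant near $a=\ell$.
\end{itemize}
The boundary of a large cylinder with rounded edges will do. Let
$\chi$ be smooth and nonincreasing, equal to $1$ on $[0,3]$ and to $0$
on $[4,\infty)$. Define $a(\tau)$ and $u$ by
\[
a'=2\sqrt{\rho(a)^2+\chi(\tau)},\quad a(0)=0,\qquad
u=\big(\rho(a)e^{2i\theta},\zeta(a)\big).
\]
Then $a=\sinh2\tau$ on $[0,3]$ and $a\leq\sinh2\tau$ on $[0,4]$.
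Afterwards $a'=2\rho(a)$, so $a$ increases to $\ell$. Thus
$u=(\sinh2\tau\,e^{2i\theta},0)$ for $\tau\leq3$, and
$u=(C\xi^2,\zeta(\ell))$ for large $\tau$. Both expressions are
harmonic. They also show that $u$ is smooth and bounded and belongs to
$H^1$.

\smallskip
2. \emph{A potential.} The vector
$\Delta u=\sinh^2\tau\,(u_{\tau\tau}+u_{\theta\theta})$ satisfies
$\Delta u\cdot u_\theta=0$ and
\[
\Delta u\cdot u_\tau
=\frac12\sinh^2\tau\,\frac d{d\tau}\big(a'^2-4\rho(a)^2\big)
=2\chi'\sinh^2\tau.
\]
Let $\nu$ be a unit normal of $\Sigma$, and put
\[
w(\tau)=2\int_0^\tau\chi'(t)\sinh^2t\,dt,\qquad
k(\tau)=\Delta u\cdot\nu.
\]
These functions vanish for $\tau\leq3$ and are constant for large
$\tau$, so they define smooth functions on $\Sigma$. We have
$\Delta u=\nabla^\Sigma w+k\nu$ and $w\geq-2\sinh^24>-1490$. Take a
cutoff $\psi\in C_c^\infty(-1,1)$, with $0\leq\psi\leq1$ and $\psi=1$
near $0$. For small $\e>0$ define
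\[
W\big(z+t\nu(z)\big)=\psi(t/\e)\big(w(z)+t\,k(z)\big),
\qquad z\in\Sigma,\ |t|<\e,
\]
and $W=0$ elsewhere. Then $\Delta u=\nabla W(u)$.

Since $\sinh6>201$, for small $\e$ we have $W=0$ on $\{|z|\leq200\}$
and $W\geq-1500$ everywhere. As $200^2/16>1500$,
\begin{equation}\label{lower}
W(z)\geq-\frac1{16}|z|^2,\qquad z\in\R^3.
\end{equation}
The inequality $\int|U'|^2e^{cx}\geq\frac{c^2}4\int|U|^2e^{cx}$ now
gives $c^*\leq1/\sqrt2$.

\smallskip
3. \emph{There is no nonzero radial solution.} A radial solution
$v(r)$ satisfies
\[
\frac d{dr}\Big[\sinh r\,\Big(W(v)-\frac12|v'|^2\Big)\Big]
=\cosh r\,\Big(\frac12|v'|^2+W(v)\Big).
\]
The bracket vanishes at $0$ and is integrable, so the right side has
integral zero over $(0,\infty)$. On the other hand,
\[
\int_0^\infty|v|^2\cosh r\,dr=-2\int_0^\infty v\cdot v'\sinh r\,dr
\]
implies $\int|v|^2\cosh r\leq4\int|v'|^2\cosh r$. By \eqref{lower} we
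get $\frac14\int|v'|^2\cosh r\leq0$, and so $v=0$.

\smallskip
4. \emph{A ground state exists.} By \eqref{hardy} and \eqref{lower},
$S(v)\geq\frac14\int|\nabla v|^2$ on $\cH$. Nonzero solutions exist by
step 2. Let $(u_j)$ be a minimizing sequence among them; it is bounded
in $\cH$. The estimates \eqref{coercive} and Lemma \ref{compact}(i)
hold in the plane with $p=4$. Since $S'(u_j)u_j=0$, the norms
$\|u_j\|_{L^4}$ are bounded away from zero. After translations, a
subsequence therefore converges weakly to a solution $u_*\neq0$.

Since $D^2W$ is bounded, $|W(z+z')-W(z)-W(z')|\leq C|z||z'|$. Also
$\int|u_*||u_j-u_*|\to0$, by local compactness. Hence
\[
S(u_j)=S(u_*)+S(u_j-u_*)+o(1)\geq S(u_*)+o(1),
\]
and $u_*$ is a ground state.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} N. D. Alikakos, N. I. Katzourakis, \emph{Heteroclinic
travelling waves of gradient diffusion systems}, Trans. Amer. Math.
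Soc. 363 (2011); arXiv:0712.2800.

\bibitem{ADG} L. Almeida, L. Damascelli, Y. Ge, \emph{A few symmetry
results for nonlinear elliptic PDE on noncompact manifolds}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 313--342.

\bibitem{BeL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field
equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BTV} J. Berndt, F. Tricerri, L. Vanhecke, \emph{Generalized
Heisenberg groups and Damek--Ricci harmonic spaces}, Lecture Notes in
Math. 1598, Springer, 1995.

\bibitem{BHSTT} K. Blum, M. Honda, R. Sato, M. Takimoto, K. Tobioka,
\emph{$O(N)$ invariance of the multi-field bounce}, arXiv:1611.04570.

\bibitem{BrL} H. Brezis, E. H. Lieb, \emph{Minimum action solutions of
some vector field equations}, Comm. Math. Phys. 96 (1984), 97--113.

\bibitem{BJM} J. Byeon, L. Jeanjean, M. Mari\c s, \emph{Symmetry and
monotonicity of least energy solutions}, Calc. Var. Partial
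Differential Equations 36 (2009), 481--492.

\bibitem{CMMT} H. Christianson, J. Marzuola, J. Metcalfe, M. Taylor,
\emph{Nonlinear bound states on weakly homogeneous spaces},
arXiv:1203.3612.

\bibitem{CGM} S. Coleman, V. Glaser, A. Martin, \emph{Action minima
among solutions to a class of Euclidean scalar field equations}, Comm.
Math. Phys. 58 (1978), 211--221.

\bibitem{DP} L. Damascelli, F. Pacella, \emph{Symmetry results for
cooperative elliptic systems via linearization}, arXiv:1206.3926.

\bibitem{Hel} S. Helgason, \emph{Differential geometry, Lie groups,
and symmetric spaces}, Academic Press, 1978.

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es
isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R.
Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed
norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997),
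1633--1659.

\bibitem{JT} L. Jeanjean, K. Tanaka, \emph{A remark on least energy
solutions in $\R^N$}, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{K} D. Kalaj, \emph{The Gromov--Ros conjecture for rank-one
symmetric spaces of noncompact type}, arXiv:2607.20055.

\bibitem{LS} H. B. Lawson, J. Simons, \emph{On stable currents and
their application to global problems in real and complex geometry},
Ann. of Math. 98 (1973), 427--450.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness
principle in the calculus of variations. The locally compact case,
part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984),
223--283.

\bibitem{Lo} O. Lopes, \emph{Radial symmetry of minimizers for some
translation and rotation invariant functionals}, J. Differential
Equations 124 (1996), 378--388.

\bibitem{LMN} M. Lucia, C. B. Muratov, M. Novaga, \emph{Existence of
traveling waves of invasion for Ginzburg--Landau-type problems in
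infinite cylinders}, Arch. Ration. Mech. Anal. 188 (2008), 475--508.

\bibitem{MS} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic
equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7
(2008), 635--671.

\bibitem{M1} M. Mari\c s, \emph{On the symmetry of minimizers}, Arch.
Ration. Mech. Anal. 192 (2009), 311--330.

\bibitem{M2} M. Mari\c s, \emph{Traveling waves for nonlinear
Schr\"odinger equations with nonzero conditions at infinity}, Ann. of
Math. 178 (2013), 107--182.

\bibitem{MW} A. Masoumi, E. J. Weinberg, \emph{Bounces with
$O(3)\times O(2)$ symmetry}, arXiv:1207.3717.

\bibitem{OSY} N. Oshita, Y. Shoji, M. Yamaguchi, \emph{Is the
Coleman--de Luccia action minimum? An AdS/CFT approach}, preprint,
2023.

\bibitem{PW} F. Pacella, T. Weth, \emph{Symmetry of solutions to
semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc.
135 (2007), 1753--1762.

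\bibitem{Wi} M. Willem, \emph{Minimax theorems}, Birkh\"auser, 1996.

\bibitem{X} Y. L. Xin, \emph{Some results on stable harmonic maps},
Duke Math. J. 47 (1980), 609--613.

\end{thebibliography}

\end{document}
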